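\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ord}{\mathrm{ord}}

\title[A two-prime approach to $x^2+y^{2n}=z^3$]{A two-prime approach to the Diophantine equation $x^2+y^{2n}=z^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dahmen proved that $x^2+y^{2n}=z^3$ has no solutions in nonzero coprime integers when $n\in\{5,31\}$. For $n=31$ his proof depends on a machine computation with elliptic curves over the field with $22259$ elements. We replace it by a comparison modulo $311$ and $373$, the two smallest primes congruent to $1$ modulo $31$. All the arithmetic in the resulting proof is printed here and can be checked by hand.
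\end{abstract}

\maketitle

\section{Introduction}

If $1/p+1/q+1/r<1$, then the generalized Fermat equation $x^p+y^q=z^r$ has only finitely many solutions in nonzero coprime integers, by a theorem of Darmon and Granville \cite{DG}. Their proof does not produce the solutions. The surveys \cite{BCDY} and \cite{RG} list the exponents for which these have been determined, often by adapting the proof of Fermat's Last Theorem. Our subject is the family
\begin{equation}\label{eqn main}
x^2+y^{2n}=z^3,\qquad x,y,z\in\Z,\quad xyz\neq0,\quad \gcd(x,y,z)=1.
\end{equation}

\subsubsection*{Previously known results.}
The solutions for $n\leq4$ are known, the hardest case $n=4$ being due to Bruin \cite{Bruin}. There are none for $n=7$, by \cite{PSS}. Chen \cite{Chen} attached a Frey curve to (\ref{eqn main}) and applied a method of Kraus \cite{Kraus}. This excluded all primes $7<n<10^7$ other than $31$. Dahmen settled the two small primes that remained.

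\begin{theorem}[{Dahmen \cite[Theorem 1]{Dahmen}}]\label{thm main}
Equation (\ref{eqn main}) has no solutions for $n=5$ and none for $n=31$.
\end{theorem}

For $n=31$, Dahmen factors over $\Z[\sqrt3]$, which introduces an unknown power $\epsilon^k$ of the unit $\epsilon=2+\sqrt3$. To get rid of it he searches for an auxiliary prime modulo which $\epsilon$ is a $31$st power, and the first one that works is $22259$. He then runs through the $718$th roots of unity in $\F_{22259}$ and computes fourteen traces of Frobenius over that field. We know of no other proof for this exponent.

\subsubsection*{New results.}
We give a proof of Theorem \ref{thm main} that needs no search and no machine. The point is to keep the exponent $k$. It is a single integer, so it must be the same when read modulo different primes. The two smallest primes congruent to $1$ modulo $31$ agree on only three values of $|k|$. Fourteen doublings of points modulo $373$ then finish the proof.

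Sieving a unit with several auxiliary primes is not a new idea. It is the third modular method of Bugeaud, Mignotte and Siksek \cite{BMS}; see also \cite{BDMS}. What is new is that it reduces the case $n=31$ to the short calculation in Section \ref{sec 31}. The reduction to a Frey curve follows \cite{Chen} and \cite{Dahmen}, and the argument for $n=5$ is Dahmen's. We prove these steps in full. The deep results we quote are the ones he also uses: modularity, level lowering, Mazur's isogeny theorem and a theorem of Bennett and Skinner. His separate theorem on $n\equiv-1\pmod 6$ is neither used nor reproved.

\section{The Frey curve attached to $x^2+y^{2l}=z^3$}

From now on $l\in\{5,31\}$, and we assume that $(x,y,z)$ is a solution to (\ref{eqn main}) with $n=l$. Put $\epsilon=2+\sqrt3$.

\begin{lemma}\label{lem descent}
There are nonzero integers $u,w,r,s$, with $u,w$ coprime and of opposite parity, such that
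\begin{equation}\label{eqn descent}
9w=r^l,\qquad u^2-3w^2=s^l,\qquad 3\mid w,\qquad \gcd(s,6w)=1.
\end{equation}
Moreover, there are $\gamma\in\Z[\sqrt3]$ and $k\in\Z$ with $|k|<l/2$ such that
\begin{equation}\label{eqn unit}
u+w\sqrt3=\epsilon^k\gamma^l.
\end{equation}
\end{lemma}

\begin{proof}
The integers $x,y$ are coprime, and they are not both odd since $z^3\not\equiv2\pmod4$. So $x\pm iy^l$ are coprime in $\Z[i]$, and $x+iy^l=(u+iv)^3$ with $u,v$ nonzero, coprime and of opposite parity. Hence $y^l=v(3u^2-v^2)$.

If $3\nmid v$, the two factors are coprime, say $v=a^l$ and $3u^2-v^2=b^l$. Then $(a^2)^l+b^l=3u^2$. By \cite[Theorem 1.1]{BS}, the equation $A^n+B^n=3C^2$ has no solutions in nonzero pairwise coprime integers for $n\geq4$, so this is impossible. Thus $v=3w$ and $y^l=9w(u^2-3w^2)$. The last factor is coprime to $6w$, and (\ref{eqn descent}) follows.

The elements $u\pm w\sqrt3$ are coprime, because a common divisor divides both $2w\sqrt3$ and $s^l$. Their product is $s^l$. Since $\Z[\sqrt3]$ is a principal ideal domain with unit group $\pm\epsilon^{\Z}$, we obtain (\ref{eqn unit}).
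\end{proof}

Consider the elliptic curves
\[
E:\ Y^2=X(X^2+2uX+3w^2),\qquad E_0:\ Y^2=X(X+1)(X+3).
\]
We use modularity \cite{Wiles}, \cite{TW}, \cite{BCDT} and level lowering \cite{Ribet} in the following standard form; see \cite[Section 15.2]{Cohen}. Let $F/\Q$ be an elliptic curve of conductor $N$ and minimal discriminant $\Delta$, with no rational $l$-isogeny. Let $N_0$ be $N$ divided by all primes $q$ such that $q\,\|\,N$ and $l\mid\ord_q(\Delta)$. Then there are a newform $f$ of weight $2$ on $\Gamma_0(N_0)$ and a prime $\lambda\mid l$ of its coefficient field such that, for all primes $p\nmid lN_0$,
\[
a_p(f)\equiv a_p(F)\ \text{ if } p\nmid N,\qquad a_p(f)\equiv\pm(p+1)\ \text{ if } p\mid N \pmod\lambda.
\]

\begin{lemma}\label{lem modular}
Suppose that $E$ has no rational $l$-isogeny, and let $p\nmid 6l$ be prime. If $p\mid rs$, then $a_p(E_0)\equiv\pm(p+1)\pmod l$. If $p\nmid rs$, then $a_p(E)\equiv\pm a_p(E_0)\pmod l$.
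\end{lemma}

\begin{proof}
The model for $E$ has $\Delta=2^63^{-6}(r^4s)^l$ and $c_4=16(4u^2-9w^2)$. No odd prime divides both. So the odd primes $q$ of bad reduction are those dividing $rs$, and the reduction there is multiplicative. We have $l\mid\ord_q(\Delta)$ for all of them except $q=3$.

Suppose that $u$ is odd, so that $32\mid w$. After changing the sign of $u$ if necessary, $u\equiv1\pmod4$. The quadratic twist of $E$ by $2$ then has the integral model
\[
Y^2+XY=X^3+\frac{u-1}{4}X^2+\frac{3w^2}{64}X,
\]
with odd $c_4$ and even discriminant $2^{-12}3^{-6}(r^4s)^l$. For this twist $N_0=6$, which is impossible since $X_0(6)$ has genus zero.

Hence $u$ is even and $w$ is odd. Replacing $X$ by $X+1$ gives a model of $E$ with $a_4\equiv2$ and $a_6\equiv0\pmod4$. Tate's algorithm at $2$ therefore stops at type III, with conductor exponent $\ord_2(\Delta)-1=5$. So $N_0=96$. The only newforms of this level are those of $E_0$ and of its twist by $-1$; see the tables in \cite{Cremona}.
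\end{proof}

\section{Completing the proof}

\subsection{Irreducibility.}
We first verify the hypothesis of Lemma \ref{lem modular}. For $l=5$ we use the auxiliary elliptic curve from \cite{Dahmen} and supply the descent on it.

\begin{lemma}\label{lem irreducible}
The curve $E$ has no rational $l$-isogeny.
\end{lemma}

\begin{proof}
By \cite[Theorem 1]{Mazur}, no elliptic curve over $\Q$ has a rational $31$-isogeny. So let $l=5$.

The curve $E$ is $2$-isogenous to $E':Y^2=X(X^2-4uX+4s^5)$, of discriminant $3(64ws^5)^2$. Hence $3(j(E')-1728)$ is a square. If $E$ has a rational $5$-isogeny, then so does $E'$, and the usual parameterization of $X_0(5)$ gives
\[
j(E')-1728=(h^2+4h-1)^2(h^2+22h+125)/h
\]
for some $h\in\Q^*$. Then $3h(h^2+22h+125)$ is a square, so there is a rational point with $X=3h\neq0$ on
\[
A:\ Y^2=X(X^2+66X+1125)=X\big((X+33)^2+6^2\big).
\]
This curve is $2$-isogenous to
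\[
A':\ Y^2=X(X^2-132X-144)=X\big((X-66)^2-5\cdot30^2\big).
\]

We apply descent by $2$-isogeny \cite[Chapter III]{ST}. On $A$, the class of $X$ modulo squares can involve only $-1,3,5$. The quadratic factor is a sum of two squares, so it is positive and has even valuation at $3$. Thus the class is $1$ or $5$. On $A'$, the class can involve only $-1,2,3$. The quadratic factor is a norm from $\Q(\sqrt5)$, in which $2$ and $3$ are inert, so the class is $\pm1$. It follows that $A$ has rank $0$. Since $\#A(\F_7)=10$ and $\#A(\F_{11})=12$, its only affine rational point is $(0,0)$, a contradiction.
\end{proof}

\subsection{Information at small primes.}
Let $(l,p)$ be one of $(5,11)$, $(31,311)$ and $(31,373)$. In each case $p\equiv1\pmod l$.

\begin{lemma}\label{lem good}
We have $a_{373}(E_0)=\pm34$. In all three cases, $p\nmid rs$.
\end{lemma}

\begin{proof}
The $2$-torsion of $E_0$ is rational, so $4\mid\#E_0(\F_p)$. On $E_0$ modulo $373$, repeated doubling gives
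\[
(108,95)\mapsto(38,179)\mapsto(116,-152)\mapsto(48,136)\mapsto(108,-95),
\]
with tangent slopes $-92,\,14,\,-88,\,105$. So the first point has order $17$, and $68\mid\#E_0(\F_{373})$. By the Hasse bound this order is $340$ or $408$, which proves the first claim.

If $p\mid rs$, then $a_p(E_0)\equiv\pm2\pmod l$ by Lemmas \ref{lem modular} and \ref{lem irreducible}. This is false for $p=373$. For the other two primes we argue as in \cite{Kraus}. They are congruent to $3$ modulo $4$, so $4\mid a_p(E_0)$. Then $a_p(E_0)\mp2$ is a nonzero multiple of $2l$, and $|a_p(E_0)|\geq2l-2>2\sqrt p$. This contradicts the Hasse bound.
\end{proof}

Let $\mu\subset\F_p^*$ be the subgroup of $l$-th powers. We reduce $\Z[\sqrt3]$ to $\F_p$ by sending $\sqrt3$ to $\rho$, where $\rho=5,\,25,\,131$ for $p=11,\,311,\,373$ respectively. By Lemma \ref{lem good} we may define
\[
V=\frac{u}{w\rho}\in\F_p.
\]
From (\ref{eqn descent}) and (\ref{eqn unit}) we get $V^2-1=27(s/r^2)^l$ and $V+1=3\rho\,\epsilon^k(\gamma/r)^l$. Therefore
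\begin{equation}\label{eqn V}
V^2=1+27\zeta\ \text{ for some }\zeta\in\mu,\qquad V+1\in c_k\,\mu,\quad\text{where } c_k=3\rho\,\epsilon^k.
\end{equation}

\subsubsection{$l=5$.}
For $p=11$ we have $\mu=\{\pm1\}$, so $V^2$ is $6$ or $7$. Neither is a square modulo $11$. This proves Theorem \ref{thm main} for $n=5$.

\subsubsection{$l=31$.}\label{sec 31}
The groups $\mu$ are
\begin{align*}
p=311:&\quad \mu=\langle-6\rangle=\pm\{1,6,36,52,95\},\\
p=373:&\quad \mu=\langle69\rangle=\pm\{1,69,88,89,104,173\}.
\end{align*}
The images $27$ and $133$ of $\epsilon$ do not lie in them. So $\epsilon$ generates the group $\F_p^*/\mu$ of order $31$, and $V$ determines $k$ through (\ref{eqn V}). The recurrence $c_{j+1}=4c_j-c_{j-1}$ gives $c_0,c_1,\ldots,c_{15}$:
\begin{align*}
p=311:&\quad 75,-152,-61,-92,4,108,117,49,79,-44,56,-43,83,64,-138,6;\\
p=373:&\quad 20,49,176,-91,-167,169,97,-154,33,-87,-8,55,-145,111,-157,7.
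\end{align*}

For each prime, three values of $\zeta$ are impossible.
\begin{itemize}
\item Modulo $311$, the values $\zeta=-1,52,-52$ give $1+27\zeta=-56^2,-147^2,-45^2$, and $-1$ is not a square.
\item Modulo $373$, the values $\zeta=-1,88,89$ give $1+27\zeta=2\cdot119^2,\ 2\cdot16^2,\ 2\cdot124^2$, and $2$ is not a square.
\end{itemize}
Every other $\zeta\in\mu$ has a row in Table \ref{table}. Each row satisfies
\[
V_0^2=1+27\zeta,\qquad V_0+1=\xi\,c_{k_0},\qquad \xi\in\mu.
\]

\begin{table}[ht]
\begin{center}
\begin{tabular}[t]{r|r|r|r}
\multicolumn{4}{c}{$p=311$}\\
$\zeta$ & $V_0$ & $\xi$ & $k_0$\\ \hline
$-36$ & $133$ & $-95$ & $\mathbf{1}$\\
$6$ & $-115$ & $-95$ & $2$\\
$1$ & $31$ & $-95$ & $3$\\
$-95$ & $-70$ & $-95$ & $4$\\
$95$ & $155$ & $36$ & $\mathbf{5}$\\
$-6$ & $147$ & $-6$ & $8$\\
$36$ & $-106$ & $-6$ & $\mathbf{14}$
\end{tabular}
\qquad\qquad
\begin{tabular}[t]{r|r|r|r}
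\multicolumn{4}{c}{$p=373$}\\
$\zeta$ & $V_0$ & $\xi$ & $k_0$\\ \hline
$69$ & $104$ & $-88$ & $0$\\
$1$ & $-116$ & $89$ & $\mathbf{1}$\\
$-173$ & $-170$ & $-1$ & $\mathbf{5}$\\
$104$ & $53$ & $89$ & $6$\\
$-89$ & $123$ & $-88$ & $7$\\
$-88$ & $-160$ & $173$ & $7$\\
$-104$ & $-36$ & $69$ & $9$\\
$173$ & $14$ & $-88$ & $\mathbf{14}$\\
$-69$ & $-131$ & $88$ & $15$
\end{tabular}
\end{center}
\medskip
\caption{The solutions of (\ref{eqn V}), up to the sign of $(V,k)$}\label{table}
\end{table}

Since $(1+V_0)(1-V_0)=-(3\rho)^2\zeta$, we also have $-V_0+1\in c_{-k_0}\mu$. Hence $(V,k)=\pm(V_0,k_0)$ for some row. The integer $k$ is the same for both primes, so $|k|\in\{1,5,14\}$. Consequently
\[
\pm V\in\{116,\,170,\,14\}\quad\text{in }\F_{373}.
\]

From here on we work over $\F_{373}$. Rescaling $X$ by $\pm w\rho$ shows that the reduction of $E$ is a quadratic twist of
\[
C:\ Y^2=X(X^2+2WX+1)
\]
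for some $W\in\{116,170,14\}$. Let $C'$ be the nontrivial quadratic twist of $C$. By Lemmas \ref{lem modular} and \ref{lem good}, the trace of Frobenius of $C$ is congruent to $\pm34$ modulo $31$. It is also even and at most $38$ in absolute value, so it is $\pm28$ or $\pm34$. Thus
\begin{equation}\label{eqn orders}
\#C(\F_{373}),\ \#C'(\F_{373})\in\{340,\,346,\,402,\,408\}.
\end{equation}
None of these four numbers is divisible by $7$, $9$, $11$ or $31$.

Every $t\in\F_{373}$ is the abscissa of a rational point $P$ on $C$ or on $C'$, where $C'$ is written as $DY^2=X(X^2+2WX+1)$. In both cases $2P$ has abscissa
\[
d(t)=\frac{(t^2-1)^2}{4t(t^2+2Wt+1)}.
\]
If $t$ lies on a cycle of $d$ of length $m$, then $m$ is the least positive integer with $2^mP=\pm P$. We exhibit cycles for each $W$.
\begin{itemize}
\item For $W=116$, both $65$ and $80$ are fixed by $d$. They give two distinct subgroups of order $3$. The orders of $C$ and $C'$ add up to $748$, which is prime to $3$, so both subgroups lie on the same curve. The order of that curve is divisible by $9$.
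\item For $W=170$, there is the cycle $103\mapsto83\mapsto137\mapsto103$. It gives a point of order $7$ or $9$.
\item For $W=14$, there is the cycle $20\mapsto-126\mapsto-168\mapsto167\mapsto139\mapsto20$. It gives a point of order $11$, $31$ or $33$.
\end{itemize}
Each case contradicts (\ref{eqn orders}). This proves Theorem \ref{thm main} for $n=31$. \qed

\begin{remark}
A reader who prefers to count points can skip all the doublings. Over $\F_{373}$, the traces of Frobenius of the three curves $C$ are $\pm14$, $\pm14$ and $\pm2$, while that of $E_0$ is $\pm34\equiv\pm3\pmod{31}$.
\end{remark}

\end{document}
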